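# A short proof of the diagonalization theorem for #P

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Diagonalization Theorem of Ikenmeyer and Pak turns the failure of binomial positivity on a graph variety into an oracle separation from $\#\mathsf P$. We prove it from three short lemmas. A single iterated limit replaces both the Witness Theorem and the multipartite Ramsey theorem of the original proof. We also weaken the hypothesis on set-instantiators, and verify the weaker hypothesis for closure properties of $\#\mathsf P$ and for the separation of $\#\mathsf{CLS}-1$ from $\#\mathsf P$.

## 1 Introduction

### 1.1 Foreword

If a function $f$ counts objects, then $\binom f2$ counts pairs of them. Likewise, every nonnegative integer combination of products of binomial coefficients preserves $\#\mathsf P$. No other polynomial does so relative to all oracles. This classification grew out of [C+89] and is due to Hertrampf, Vollmer and Wagner [HVW95]. Beigel gave a simple proof of the univariate case [Bei97].

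In combinatorics the counted quantities often satisfy algebraic relations, which create further possibilities. Ikenmeyer and Pak treated this situation in their *Diagonalization Theorem* [IP22, Thm. 6.2.1], the common source of their oracle separations. Their framework was later adapted to graph motif parameters, again through Ramsey theory [BCDI25]. An analogue for weighted automata appears in [DI24].

The original proof has two substantial parts. The Witness Theorem [IP22, §5.4] studies a space of slowly growing functions and finds a finite box on which every candidate binomial expansion fails. A multipartite hypergraph Ramsey theorem [IP22, §6.4–6.5] then extracts a candidate from a given machine.

We need neither part. We consider boxes of all sizes together and pass to a limit. This gives one exact binomial expansion, valid at every allowed point. Restricting it to a line shows that it has finitely many terms.

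### 1.2 Motivational examples

(1) In Sperner's lemma, the numbers of positively and negatively oriented rainbow triangles satisfy $t_+-t_-=1$. The polynomial $t_++t_--1$ has a negative coefficient, but under this relation it equals $2t_-$. So positivity has to be tested modulo an ideal.

(2) Suppose a machine sees an even number $f$ of objects and should have $f/2$ accepting paths. Assign each path to the set of objects it has seen. If we symmetrize this assignment by averaging, we cannot exclude weight $\frac12$ on each object. So the symmetrization has to preserve integrality, and a limit of integers does this.

Iterated ultrafilter limits are the classical device behind the ultrafilter proof of Ramsey's theorem; see [Fer17] and [DiN25, §2]. Here we apply them directly to the counting identity. Set-instantiators, and the use of lattice points and growth along rays, come from [IP22]. The construction of the oracle in stages follows [C+89].

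## 2 Definitions and notation

### 2.1 Basic notation

Let $\mathbb N=\{0,1,\dots\}$ and $[n]=\{1,\dots,n\}$. For $g\in\mathbb N^k$, put $\|g\|=g_1+\dots+g_k$ and $\binom fg=\prod_i\binom{f_i}{g_i}$. Vectors are compared coordinatewise.

A polynomial in $\mathbb Q[f_1,\dots,f_k]$ is *binomial-good* if it is a finite sum $\sum_g c_g\binom fg$ with all $c_g\in\mathbb N$. A coset of an ideal is *binomial-good* if it contains such a polynomial, and *binomial-bad* otherwise.

For $b\in\mathbb N^k$, let $\mathscr B(b)$ be the set of tuples $s=(s_1,\dots,s_k)$ with $s_i\subseteq[b_i]$, ordered by coordinatewise inclusion. Write $|s|=(|s_1|,\dots,|s_k|)$. For $S\subseteq\mathbb N^k$, put $\mathscr B(b)_S=\{s\in\mathscr B(b):|s|\in S\}$.

### 2.2 Graph varieties

Fix $\ell\le k$ and nonconstant polynomials $\zeta_{\ell+1},\dots,\zeta_k\in\mathbb Q[v_1,\dots,v_\ell]$. We assume $k\ge1$, which forces $\ell\ge1$. (For $k=0$, the theorem below holds with the empty oracle.) Put $\zeta_i=v_i$ for $i\le\ell$, and let $\zeta_i^{\rm hom}$ be the top homogeneous part of $\zeta_i$. Define

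$$\tau=(\zeta_1,\dots,\zeta_k),\qquad Z=\tau(\mathbb Q^\ell),\qquad T=Z\cap\mathbb N^k,$$

and let $I$ be the ideal generated by $f_i-\zeta_i(f_1,\dots,f_\ell)$ for $\ell<i\le k$. For $S\subseteq T$, let

$$C_S=\{v\in\mathbb Q_{\ge0}^\ell:\ \tau^{-1}(S)\cap\mathbb Qv\text{ is infinite}\}.$$

### 2.3 Set-instantiators

A *machine* is a nondeterministic oracle Turing machine with a polynomial time bound independent of the oracle. For an oracle $A$, let $A_j$ and $A_{<j}$ be its strings of length $j$ and of length less than $j$. Put $\tilde A_j=\{x:1x\in A_j\}$.

An *instance* of level $j\ge1$ is a set $B\subseteq\{0,1\}^{j-1}$. It is stored in the oracle as $\{1\}\boxplus B=\{0^j\}\cup\{1x:x\in B\}$.

Given $A_{<j}$, to run $M$ *on $B$* means to run it on input $0^j$ with oracle $A_{<j}\cup(\{1\}\boxplus B)$. Let $h_M(B)$ be the number of accepting paths of this run. A path is recorded as the binary string of its nondeterministic choices and of the answers to its queries of length $j$.

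**2.3.1 Definition** [IP22, §6.1]**.** A *set-instantiator against* $(M,j,A_{<j},S,b)$ consists of an instance $\mathsf{inst}(s)$ of level $j$ for each $s\in\mathscr B(b)_S$, and a map $\mathsf{perc}:\{0,1\}^*\to\mathscr B(b)\cup\{\top\}$, such that

$$\pi\text{ is an accepting path of }M\text{ on }\mathsf{inst}(s)\iff\mathsf{perc}(\pi)\subseteq s.$$

The symbol $\top$ is contained in no $s$.

## 3 Main result

### 3.1 The diagonalization theorem

Fix $S\subseteq T$, a point $t\in S$, and $\varphi\in\mathbb Q[f_1,\dots,f_k]$. At each level, fix a *multiplicity map* $\mu$ from instances to $\mathbb N^k$, and an arbitrary family of instances called *admissible*. Define

$$p_A(w)=\begin{cases}\varphi\big(\mu(\tilde A_{|w|})\big)&\text{if }0^{|w|}\in A,\\ \varphi(t)&\text{otherwise.}\end{cases}$$

**3.1.1 Theorem (Diagonalization Theorem).** *Assume the following.*

1. *$Z$ contains an integer point.*
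2. *$C_S$ and $C_T$ have the same Zariski closure.*
3. *Some $v\in\mathbb Q_{\ge0}^\ell$ satisfies $\zeta_i^{\rm hom}(v)>0$ for all $\ell<i\le k$.*
4. *For every machine $M$ and every $b\in\mathbb N^k$, there are infinitely many $j$ such that, for each $A_{<j}$, at least one of these holds:*
   - *(a) $M$ **errs**: $h_M(B)\ne\varphi(\mu(B))$ for some admissible $B$ of level $j$;*
   - *(b) there is a set-instantiator against $(M,j,A_{<j},S,b)$ with $\mu(\mathsf{inst}(s))=|s|$ for all $s\in\mathscr B(b)_S$.*

*If $\varphi+I$ is binomial-bad, then there is an oracle $A$ such that every machine $M$ satisfies $\#\mathsf{acc}_{M^A}(0^j)\ne p_A(0^j)$ for some $j$. Moreover, whenever $0^j\in A$, we have $A_j=\{1\}\boxplus B$ for an instance $B$ supplied by (a) or (b).*

### 3.2 Comparison with the original statement

In [IP22], alternative (a) says that $M$ does not *answer consistently*: two instances with equal multiplicities give different numbers of accepting paths. If this happens on input $0^j$, the only input used in the original proof, then $M$ errs on one of the two. So (4), with all instances admissible, is the weaker assumption.

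The original proof also stores the erring instance in the oracle [IP22, §6.3], although the printed conclusion mentions only instances from (b). Our conclusion takes the printed form when all admissible instances come from set-instantiators. When all admissible instances have multiplicities in $S$, it gives $\mu(\tilde A_j)\in S$, as in the informal version [IP22, §3.1].

The weakening is needed to apply the theorem. Consider the machine that, on input $w$, guesses $x\in\{0,1\}^{|w|-1}$, queries $1x$, and accepts regardless of the answer. It answers consistently on every input, and its accepting paths on $B$ determine $B$. Hence any set-instantiator against it has $\mathsf{inst}(s)=\mathsf{inst}(s')$ whenever $s\subseteq s'$.

But $S$ contains distinct comparable points, because all coordinates tend to infinity along the line used in Lemma 4.3.1. So (b) fails for this machine when $b$ is large. Read to the letter, the printed hypothesis is therefore never satisfied, and the printed statement holds vacuously. Theorem 3.1.1 requires set-instantiators only for machines that do not err, and Section 5 shows that this requirement can be met.

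### 3.3 Structure of the paper

Section 4 contains the whole proof. Its only outside ingredient is the existence of a nonprincipal ultrafilter on $\mathbb N$. Section 5 gives two applications, and Section 6 lists open problems.

## 4 Proof of the diagonalization theorem

### 4.1 Passing to the limit

Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. This is a family of infinite sets, closed under supersets and finite intersections, that contains one part of every finite partition of $\mathbb N$.

For $a:\mathbb N\to\mathbb N\cup\{\infty\}$, let $\lim_x a(x)$ be the finite value that $a$ takes on a set in $\mathcal U$, or $\infty$ if there is no such value. This limit preserves constants and ignores finitely many terms. It is also additive. If two sequences have finite limits, intersect the corresponding sets. If their sum has a finite limit, then both are bounded on a set in $\mathcal U$, and so both have finite limits.

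A *weighting of order $n$* is a map $\omega:\mathscr B(n,\dots,n)\to\mathbb N\cup\{\infty\}$ such that

$$\sum_{u\subseteq s}\omega(u)=\varphi(|s|)\qquad\text{for all }s\in\mathscr B(n,\dots,n)_S.$$

**4.1.1 Lemma.** *If weightings $\omega_n$ of all orders $n$ exist, then there are numbers $c_g\in\mathbb N$, for $g\in\mathbb N^k$, such that*

$$\varphi(f)=\sum_{g\le f}c_g\binom fg\qquad\text{for all }f\in S.\tag{$\ast$}$$

*Proof.* Extend each $\omega_n$ by zero to all $k$-tuples of finite sets. Given $g$ with $\|g\|=r$, cut a sequence $x_1,\dots,x_r$ into consecutive blocks of lengths $g_1,\dots,g_k$. Denote the resulting tuple of sets by $\langle x_1,\dots,x_r\rangle_g$, and define

$$c_g=\lim_{x_1}\cdots\lim_{x_r}\ \lim_n\ \omega_n\big(\langle x_1,\dots,x_r\rangle_g\big).$$

Fix $f\in S$ and let $r=\|f\|$. Cut $[r]$ into consecutive blocks of lengths $f_1,\dots,f_k$. For $J\subseteq[r]$, let $g(J)$ count the elements of $J$ in each block, and let $x_J$ be the subsequence indexed by $J$. When $0<x_1<\dots<x_r<n$, the weighting identity for $s=\langle x_1,\dots,x_r\rangle_f$ reads

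$$\varphi(f)=\sum_{J\subseteq[r]}\omega_n\big(\langle x_J\rangle_{g(J)}\big).$$

Take the limits in $n,x_r,\dots,x_1$, in this order. At each step, the inequalities exclude only finitely many values of the current variable. The term indexed by $J$ does not involve the $x_i$ with $i\notin J$, so its iterated limit is $c_{g(J)}$. Each $g\le f$ equals $g(J)$ for exactly $\binom fg$ sets $J$, which gives $(\ast)$.

An infinite $c_g$ cannot occur in any of these identities, so we may replace it by $0$. ∎

### 4.2 There are enough lines

**4.2.1 Lemma.** *Under (1)–(3), no nonzero polynomial vanishes on $C_S$.*

*Proof.* By (2), it suffices to treat $C_T$. The open cone

$$K=\{v\in\mathbb R^\ell:\ \zeta_i^{\rm hom}(v)>0\text{ for all }1\le i\le k\}$$

is nonempty, as we see by slightly increasing all coordinates of the point in (3).

By (1), there is $y\in\mathbb Z^\ell$ with $\tau(y)\in\mathbb Z^k$. Let $m$ be a common denominator of the coefficients of all the $\zeta_i$, and put $L=y+m\mathbb Z^\ell$. For $v\in L$ we have $m\zeta_i(v)\equiv m\zeta_i(y)\equiv0\pmod m$, so $\tau(v)$ is integral. Hence, for $v\in K\cap L$, we have $\tau(\lambda v)\in T$ for all large integers $\lambda\equiv1\pmod m$. Thus $K\cap L\subseteq C_T$.

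Since $K$ contains arbitrarily large cubes, $C_T$ contains grids $X_1\times\dots\times X_\ell$ with all $|X_i|$ arbitrarily large. No nonzero polynomial vanishes on all of them. ∎

### 4.3 The expansion is finite

**4.3.1 Lemma.** *Assume (1)–(3), and let $c_g\in\mathbb N$ satisfy $(\ast)$. Then $c_g=0$ whenever $\|g\|>\deg(\varphi\circ\tau)$, and $\varphi+I$ is binomial-good.*

*Proof.* By Lemma 4.2.1, there is $v\in C_S$ with $\prod_{i=1}^k\zeta_i^{\rm hom}(v)\ne0$. Then every coordinate of $\tau(\lambda v)$ is a nonconstant polynomial in $\lambda$. Therefore $\binom{\tau(\lambda v)}g$ has degree at least $\|g\|$ in $\lambda$.

There are infinitely many $\lambda$ with $\tau(\lambda v)\in S$. They form an unbounded set, since the points $\lambda v$ are integral. For these $\lambda$, identity $(\ast)$ gives

$$0\le c_g\binom{\tau(\lambda v)}g\le\varphi(\tau(\lambda v)).$$

Comparing degrees proves the first claim.

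So $\psi=\sum_g c_g\binom fg$ is a binomial-good polynomial that agrees with $\varphi$ on $S$. For every $v\in C_S$, the polynomial $(\varphi-\psi)\circ\tau$ has infinitely many zeros on the line $\mathbb Qv$, and hence vanishes at $v$. By Lemma 4.2.1, it is the zero polynomial. Finally, substituting $\zeta_i(f_1,\dots,f_\ell)$ for each $f_i$ does not change a polynomial modulo $I$. Therefore $\varphi-\psi\in I$. ∎

### 4.4 The oracle

*Proof of Theorem 3.1.1.* Since $\varphi+I$ is binomial-bad, Lemmas 4.1.1 and 4.3.1 give an $n$ for which no weighting of order $n$ exists.

Enumerate the machines and treat them in turn. When we reach $M$, only finitely many levels of $A$ have been fixed. Choose a higher level $j\ge1$ as in (4), for $M$ and $b=(n,\dots,n)$. Leave all unfixed levels below $j$ empty.

We claim that $h_M(B)\ne\varphi(\mu(B))$ for an instance $B$ supplied by (a) or (b). In case (a) this is given. In case (b), let $\omega(u)$ be the number of strings $\pi$ with $\mathsf{perc}(\pi)=u$. By Definition 2.3.1,

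$$h_M(\mathsf{inst}(s))=\sum_{u\subseteq s}\omega(u)\qquad\text{for all }s\in\mathscr B(b)_S.$$

Since $\omega$ is not a weighting, for some $s$ this number differs from $\varphi(|s|)=\varphi(\mu(\mathsf{inst}(s)))$. Take $B=\mathsf{inst}(s)$.

Set $A_j=\{1\}\boxplus B$, and fix as empty all higher levels up to the time bound of $M$ on $0^j$. Later stages cannot affect this computation, so

$$\#\mathsf{acc}_{M^A}(0^j)=h_M(B)\ne\varphi(\mu(B))=p_A(0^j).$$

Every nonempty level of $A$ has the required form. ∎

## 5 Applications

This section verifies (4) in two cases. The random constructions are adapted from [IP22, §6.6 and §8.4–8.6].

### 5.1 Hiding objects

View $s\in\mathscr B(b)$ as the set of *objects* $e=(i,a)$ with $a\in s_i$. A path *reads position* $x\in\{0,1\}^{j-1}$ if it queries $1x$.

**5.1.1 Lemma.** *Fix $M$, $j$ and $A_{<j}$. Suppose we are given instances $B_s$ for $s\in\mathscr B(b)_S$, a set of positions $P_0$, and a set of positions $P_e$ for each object $e$. Put $H_s=P_0\cup\bigcup_{e\notin s}P_e$, and assume that for all $s,s'$:*

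- *(i) $B_s$ and $B_{s'}$ agree outside $H_s\cup H_{s'}$;*
- *(ii) no accepting path on $B_s$ reads $H_s$.*

*Then there is a set-instantiator with $\mathsf{inst}(s)=B_s$.*

*Proof.* A path determines the positions it reads. If $\pi$ accepts on some $B_s$, let $\mathsf{perc}(\pi)$ be the set of objects $e$ such that $\pi$ reads $P_e$. Otherwise put $\mathsf{perc}(\pi)=\top$.

If $\pi$ accepts on $B_s$, then $\mathsf{perc}(\pi)\subseteq s$ by (ii). Conversely, suppose $\mathsf{perc}(\pi)\subseteq s'$. Then $\pi$ accepts on some $B_s$ and avoids both $H_s$ and $H_{s'}$. By (i), it accepts on $B_{s'}$. ∎

To obtain (ii), we use the following observation. Suppose that $M$ does not err, and let $B$ be a random admissible instance with $\mu(B)=|s|$. There are exactly $\varphi(|s|)$ accepting paths on $B$, so together they read only polynomially many positions.

Call a random set $H$ of positions *hidden from $B$* if, conditioned on $B$, each position lies in $H$ with probability $2^{-\Omega(j)}$. By the union bound, the accepting paths on $B$ then avoid $H$ with probability $1-o(1)$, uniformly in $A_{<j}$. For fixed $b$, this holds for all $s$ simultaneously.

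### 5.2 Closure properties on graph varieties

**5.2.1 Corollary.** *Assume (1)–(3). The coset $\varphi+I$ is binomial-good if and only if $\varphi\circ F\in\#\mathsf P^A$ for every oracle $A$ and every map $F:\{0,1\}^*\to S$ with coordinates in $\#\mathsf P^A$.*

*Proof.* The class $\#\mathsf P^A$ is closed under sums and products. It is also closed under $f\mapsto\binom fm$, by guessing an increasing list of $m$ accepting paths. This proves the forward direction.

Now let $\varphi+I$ be binomial-bad. Split $\{0,1\}^{j-1}$ into $k$ intervals of nearly equal size, and let $\mu(B)$ count the elements of $B$ in each. Call $B$ admissible if $\mu(B)\in S$.

Choose distinct uniformly random positions $x_e$, with $x_{(i,a)}$ in the $i$-th interval. Put $B_s=\{x_e:e\in s\}$, $P_e=\{x_e\}$ and $P_0=\varnothing$. Then $\mu(B_s)=|s|$, condition (i) holds, and $H_s$ is hidden from $B_s$. So (4) holds.

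For the oracle of Theorem 3.1.1, let $F(w)=\mu(\tilde A_{|w|})$ if $0^{|w|}\in A$, and $F(w)=t$ otherwise. This map takes values in $S$ and has coordinates in $\#\mathsf P^A$, while $\varphi\circ F=p_A\notin\#\mathsf P^A$. ∎

Taking $\ell=k$ and $S=\mathbb N^k$ recovers the classification for polynomials stated in §1.1.

### 5.3 TFNP and #P

We consider pairs $(G,C)$ of the following kind. Both structures have an ordered set of nodes, whose first node is the *root*.

- SourceOrExcess(2,1): $G$ is a digraph with indegrees at most 2 and outdegrees at most 1, given by successor and predecessor pointers. Its root is a source. The solutions are the other sources and the *excess nodes*, whose indegree exceeds their outdegree.
- Iter: $C$ is a map with $C(x)\ge x$, under which the root moves at least twice. The solutions are the *presinks*, which satisfy $x\ne C(x)=C(C(x))$.

Write $\#\mathsf{CLS}^A$ for the class of functions that count the solutions of such a pair, described by oracle circuits computed from the input in polynomial time. This is the class defined by EitherSolution(SourceOrExcess(2,1), Iter) in [IP22, §8.1]. That definition merges two solutions located at the last possible nodes. We append isolated nodes, so this never happens.

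**5.3.1 Theorem** [IP22, §8.3]**.** *There is an oracle $A$ with $\#\mathsf{CLS}^A-1\not\subseteq\#\mathsf P^A$.*

*Proof.* Take $k=3$, $\ell=2$, $\zeta_3=2v_2-1$, and

$$S=\{(f_1,f_2,2f_2-1):f_1,f_2\in\mathbb N_{\ge1}\},\qquad\varphi=f_1+f_2+f_3-1.$$

Conditions (1) and (3) are clear. Condition (2) holds because $C_S$ contains all positive rational vectors.

By Lemma 4.3.1, a binomial-good element of $\varphi+I$ would have the form $c_0+c_1f_1+c_2f_2+c_3f_3$. Comparison with $\varphi\circ\tau=v_1+3v_2-2$ gives $c_3=c_0+2$ and $c_2+2c_3=3$, which is impossible in $\mathbb N$. So $\varphi+I$ is binomial-bad.

*Encoding.* Let $N=2^{\lfloor j/4\rfloor}$, and place each of $G$ and $C$ on an $N\times N$ grid, ordered row by row. For large $j$, an instance has room for all pointers. Fix a canonical encoding, and identify each node with the positions storing its pointers. The admissible instances are the encodings of valid pairs. On these, let $\mu$ list the numbers of presinks, excess nodes and non-root sources. Elsewhere put $\mu=0$.

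*Random instances.* Fix $b$, and suppose that $M$ does not err. Choose $\eta\in[N-2]$ uniformly. An *upper track* is a downward path with one node in each of the rows $1,\dots,\eta$. A *lower track* is such a path in the rows $\eta+1,\dots,N$. Choose the following tracks uniformly at random, disjoint except where stated:

- in each grid, an upper track starting at the root;
- in the grid of $C$, a lower track for each object $(1,a)$;
- in the grid of $G$, two lower tracks with a common last node for each object $(2,a)$, and an upper track for each object $(3,a)$.

To form $B_s$, keep the root tracks and the tracks of the objects in $s$, and leave all other nodes isolated. In $G$ there are now $1+|s_3|=2|s_2|$ upper tracks and equally many lower tracks. Join them by a bijection depending only on $s$. In $C$, join the root track to the track of the least element of $s_1$. Then $\mu(B_s)=|s|$.

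Let $P_e$ consist of the tracks of $e$, and let $P_0$ consist of rows $\eta$ and $\eta+1$ of both grids. Condition (i) holds.

*Condition (ii).* Obtain $B_s^-$ from $B_s$ by erasing all but the last edge of each unjoined track of $C$. Let $D_s$ be the set of nodes whose pointers change. We still have $\mu(B_s^-)=|s|$.

The instance $B_s^-$ consists of random paths from the top row to the bottom row, together with random edges between the last two rows. Its distribution does not depend on $\eta$. So, conditioned on $B_s^-$, the index $\eta$ is uniform. Conditioned on $\eta$ as well, each node of an absent track or of $D_s$ is uniform among the $N-O(1)$ unused nodes of its row. Hence $H_s\cup D_s$ is hidden from $B_s^-$.

For large $j$, we can therefore choose $\eta$ and the tracks so that, for every $s$, the accepting paths on $B_s^-$ avoid $H_s\cup D_s$. These paths also accept on $B_s$. Both instances have exactly $\varphi(|s|)$ accepting paths, so $B_s$ has no others. This proves (ii), and hence (4).

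Theorem 3.1.1 now gives $A$ with $p_A\notin\#\mathsf P^A$. The value $p_A(w)+1$ counts the solutions of the pair stored in $A_{|w|}$ if $0^{|w|}\in A$, and of a fixed pair with multiplicities $t$ otherwise. Oracle circuits for this pair can be written down in polynomial time, so $p_A+1\in\#\mathsf{CLS}^A$. ∎

The corresponding separations for PPAD, PPADS, PPA, PPP and PLS are derived from this one by gadget reductions in [IP22, §8.2], which we do not repeat.

## 6 Open problems

### 6.1 Finite obstructions

The proof gives no bound on the least order $n$ without a weighting.

(1) For $S=T$ and binomial-bad $\varphi+I$, how large can this order be in terms of the degrees and coefficients of $\varphi$ and $\tau$?

### 6.2 Deciding binomial-goodness

Under (1) and (3), Lemma 4.3.1 with $S=T$ shows that $\varphi+I$ is binomial-good exactly when

$$\varphi(\tau(v))=\sum_{\|g\|\le\deg(\varphi\circ\tau)}c_g\binom{\tau(v)}g$$

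has a solution with all $c_g\in\mathbb N$. This is a finite integer program. Such a program was obtained for affine linear $\tau$ in [IP22, §5.5].

(2) What is the complexity of its feasibility problem for nonlinear $\tau$?
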